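\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Int}{\operatorname{Int}}

\title{Lagrangian co-cores determine Weinstein structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in dimension $2n>4$ a Weinstein structure is determined up to homotopy by its Liouville structure and the Lagrangian co-cores of its critical handles. As a consequence, the Weinstein homotopy class of a Lefschetz fibration does not depend on which Weinstein structure is chosen in the Liouville class of the fiber. We also prove that a handle with a flexible co-core is attached along a loose sphere, which answers a question of Eliashberg, Ganatra and Lazarev, and that every closed exact Lagrangian in a Stein domain becomes regular in a double branched cover.
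\end{abstract}

\section{Liouville and Weinstein homotopies}

Eliashberg, Ganatra and Lazarev \cite{EGL} call a Lagrangian \emph{regular} if a Weinstein homotopy, during which it stays Lagrangian, makes the Liouville field tangent to it. This notion may depend on more than the Liouville structure, because of the following uniqueness problem, see \cite{CE,El}: \emph{are Liouville homotopic Weinstein structures Weinstein homotopic?}

Our main result, Theorem \ref{thm:main}, gives a positive answer whenever the Liouville homotopy carries co-cores to co-cores. No assumption is made on the dynamics of the intermediate Liouville fields. This turns the uniqueness problem into a question about Lagrangian discs. Sections \ref{sec:appl} and \ref{sec:covers} contain applications and a result on regularity in branched covers. We do not solve the general uniqueness problem, nor the regularity problem \cite[Problem 2.5]{EGL} itself.

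\medskip
We follow the conventions of \cite{CE}. A \emph{Liouville domain} is a compact manifold $W^{2n}$ with a $1$-form $\lambda$ such that $\omega=d\lambda$ is symplectic and the field $Z$ defined by $\iota_Z\omega=\lambda$ points outward along $\p W$. A \emph{Weinstein structure} includes in addition a defining Morse function which is Lyapunov for $Z$. In a Weinstein homotopy births and deaths of critical points are allowed. We identify the members of a smooth family of compact manifolds by an isotopy. Two domains are \emph{deformation equivalent} if they are Weinstein homotopic after pulling back by a diffeomorphism. Throughout the paper $n>2$.

A standard handle of index $n$ is a domain in $\R^{2n}$ with
\[
\lambda_H=2p\,dq+q\,dp,\qquad Z_H=2p\,\p_p-q\,\p_q .
\]
Its \emph{co-core} is the parameterized Lagrangian disc $D=\{q=0,\ |p|\le1\}$. Given a Weinstein structure $\fN$ on a domain $N$ and a link $\Lambda\subset\p N$ of parameterized Legendrian spheres, we write $\fN_\Lambda$ for the result of attaching standard handles along $\Lambda$. If $\fN$ is \emph{subcritical}, i.e.\ has no critical points of index $n$, we call $\fN_\Lambda$ a \emph{Weinstein handlebody}. Every Weinstein structure is brought to this form by ordering its handles.

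Two standard observations will be used repeatedly.
\begin{itemize}
\item[(A)] If $\fN_t$ is a Weinstein homotopy and $\Lambda_t$ is a smooth family of Legendrian links in the boundaries, then $(\fN_t)_{\Lambda_t}$ is a Weinstein homotopy.
\item[(B)] In a family of Liouville domains with Legendrian links, the contact structure and the link can be made constant by Gray's theorem and isotopy extension. Fix a contact form $\alpha$ for this structure. For large $c$ the cylindrical end of each completion contains a hypersurface on which the Liouville form restricts to $c\alpha$. Enlarge the domains up to these hypersurfaces and divide the forms by $c$. This creates no critical points, and the family becomes constant near the boundary.
\end{itemize}

A Weinstein cobordism is \emph{flexible} if it is a composition of elementary cobordisms in each of which the attaching spheres of the index $n$ handles form a loose link in the sense of Murphy \cite{Mu}. We need three known results.

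\begin{theorem}[Cieliebak, see {\cite[Theorem 14.16]{CE}}]\label{thm:split}
A subcritical Weinstein domain is deformation equivalent to a large sublevel set in $F\times\C$, where $F$ is the completion of a Weinstein domain of dimension $2n-2$.
\end{theorem}

\begin{theorem}[Cieliebak--Eliashberg {\cite[Theorem 14.3]{CE}}]\label{thm:flex}
Suppose that two flexible Weinstein structures on a cobordism $K^{2n}$ agree near $\p_-K$, and that their symplectic forms are homotopic through non-degenerate $2$-forms fixed near $\p_-K$. Then they are connected by a Weinstein homotopy which is fixed up to scaling near $\p_-K$.
\end{theorem}

\begin{prop}[Casals--Murphy {\cite[Proposition 2.9]{CM}}]\label{prop:loose}
Consider the contact boundary obtained after attaching a Weinstein handle of index $n-1$. A Legendrian sphere in it which meets the belt sphere of this handle transversely in exactly one point is loose.
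\end{prop}

\section{Replacing a subcritical subdomain}

The homotopy in Theorem \ref{thm:flex} is not fixed near the positive boundary. If further handles are attached there, it moves their attaching spheres by a contactomorphism over which one has no control. The next theorem removes this difficulty for subcritical domains.

\begin{theorem}\label{thm:replace}
Let $\fN$ be a subcritical Weinstein structure on a domain $N$, and let $\fC$ be any Weinstein cobordism with negative boundary $\p N$.
\begin{enumerate}
\item[(i)] Let $\fN'$ be a flexible Weinstein structure on $N$ which agrees with $\fN$ near $\p N$. Suppose that the two symplectic forms are homotopic through non-degenerate $2$-forms fixed near $\p N$. Then $\fN\cup\fC$ and $\fN'\cup\fC$ are Weinstein homotopic.
\item[(ii)] Let $\fN'$ be any Weinstein filling of $\p N$. Then, after a Weinstein homotopy, $\fN'\cup\fC$ has a sublevel set which is deformation equivalent to $\fN\cup\fC$.
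\end{enumerate}
\end{theorem}

The idea is to create a second copy of $N$, together with handles that cancel it, and to move the critical handles of $\fC$ onto that copy. The original $N$ then lies in a flexible cobordism at the top of the domain, where Theorem \ref{thm:flex} applies. Related uses of canceling pairs appear in Lazarev's work \cite{La}.

We begin with the model. Put $\eps=\frac1{10}$. Let $(F,\lambda_F,u)$ be a completed Weinstein domain of dimension $2n-2$ with Liouville field $Z_F$. After a Weinstein homotopy we can assume that all critical values of $u$ lie in $[0,\eps^2)$, and that the critical points of index $n-1$ lie on one level above all the others. On $F\times\C$, with $z=x+iy$, set
\[
\lambda=\lambda_F+\beta_0,\qquad \beta_0=\tfrac12(x\,dy-y\,dx),\qquad G=u+|z|^2,
\]
and let
\[
N=\{G\le1\},\qquad N_\eps=\{G\le\eps^2\}.
\]
All critical points of $G$ lie in $\Int N_\eps$. The following lemma is an explicit case of Giroux's splitting of a contact open book into two handlebodies \cite{Gi}.

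\begin{lemma}\label{lm:sector}
For every $\delta>0$, every closed Legendrian submanifold of $\p N$ is Legendrian isotopic to one contained in $\{x>\frac12,\ |y|<\delta\}$.
\end{lemma}

\begin{proof}
Let $Z$ be the Liouville field of $\lambda$. The function $m=dG(Z)=du(Z_F)+|z|^2$ is positive on $\p N$. Define $X_G$ by $\iota_{X_G}d\lambda=-dG$. Its $\C$-component is $2(x\p_y-y\p_x)$, and $\lambda(X_G)=m$. Consider along $\p N$ the field
\[
Y=\p_x-\frac{y}{2m}X_G-\frac{2x}{m}Z .
\]
We compute
\[
dG(Y)=0,\qquad \lambda(Y)=-y,\qquad
\iota_Yd\lambda=dy+\frac{y}{2m}\,dG-\frac{2x}{m}\,\lambda .
\]
Hence $Y$ is tangent to $\p N$ and satisfies $L_Y\lambda=-\frac{2x}m\lambda$ there, so it is a contact vector field. Moreover,
\[
dx(Y)=\frac{du(Z_F)+2y^2}{m},\qquad dy(Y)=-\frac{2xy}{m}.
\]
Thus $dx(Y)>0$ outside the finite set $\{Z_F=0,\ y=0\}$, and every forward trajectory converges to a point of this set. At these points $x^2>1-\eps^2$.

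Suppose that the limit point has $x<0$. Then $x<0$ along the whole trajectory, so $|y|$ does not decrease, and therefore $y\equiv0$. The $F$-component of $Y$ is then a positive multiple of $Z_F$. It follows that the trajectory lies in the set $S\subset\{y=0,\ x<0\}$ of points which project to the union of the stable manifolds of $Z_F$.

The set $S$ is a finite union of submanifolds of dimension at most $n-1$, while $\dim\p N=2n-1$. A generic small contact isotopy thus makes our Legendrian disjoint from $S$. Each of its points then enters $\{x>\frac12\}$ under the flow of $Y$ and stays there. By compactness the whole Legendrian does so in finite time. From that moment on $|y|$ decays at a uniform exponential rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:replace}]
We treat both parts together.

\emph{Step 1. Reduction to the model.}
Order the handles of $\fC$ by a homotopy fixed near its negative boundary, and add the subcritical ones to both $\fN$ and $\fN'$. This preserves the hypotheses. We can therefore assume that $\fC$ consists of standard index $n$ handles attached along a link $\Lambda$.

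By Theorem \ref{thm:split}, (A) and (B), we can assume that $\fN$ is the model above. The Liouville flow identifies the contact manifolds $\p N_\eps$ and $\p N$. Using (B) with $\alpha=\lambda|_{\p N_\eps}$, we can further assume that $\fN'$ is obtained from the model by replacing only $N_\eps$. In case (i) the new structure on $N_\eps$ is flexible, and its symplectic form is homotopic to the old one through non-degenerate forms fixed near $\p N_\eps$.

All deformations in Steps 2 and 3 take place outside $N_\eps$, so they apply to both structures at once.

\emph{Step 2. A second copy.}
By \cite[Proposition 12.21]{CE} there is a Weinstein homotopy $(\beta_t,\psi_t)$ on $\C$ which starts at $(\beta_0,|z|^2)$, is supported in the annulus $\{2\eps<|z|<3\eps\}$, and creates a minimum $r$ and a saddle $s$. We keep the values of $\psi_t$ on the annulus between $4\eps^2$ and $9\eps^2$.

The two trajectories which end at $s$ cannot start at the same minimum. Otherwise they would form an embedded loop on which $\beta_1$ vanishes, which contradicts Stokes' theorem. So one starts at $0$ and the other at $r$. The unstable manifold of $r$ is open, and all but one of its non-constant trajectories go to infinity. After rotating the homotopy, we can assume that it contains $\{x>\frac12,\ |y|<\delta\}$ for some $\delta>0$. By Lemma \ref{lm:sector} we can assume that $\Lambda$ projects into this region.

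Now deform the model through the domains $\{u+\psi_t\le1\}$ with the forms $\lambda_F+\beta_t$. All critical values stay below $10\eps^2<1$, so this is a Weinstein homotopy. It is constant on $N_\eps$ and near $\Lambda$. Let $W$ be the result of attaching the handles along $\Lambda$ at $t=1$.

\emph{Step 3. Reordering.}
The cobordism $W\setminus\Int N_\eps$ has three groups of critical points:
\begin{itemize}
\item the points $(a,r)$, where $a$ is a critical point of $u$;
\item the centers of the handles attached along $\Lambda$;
\item the points $(a,s)$, of index $\operatorname{ind}(a)+1$.
\end{itemize}
By the choice of $\Lambda$, every trajectory which ends at a point of the first two groups starts at a point of the first group. Hence, without changing the Liouville form, we can choose a Lyapunov function for which the three groups occur in the listed order, see \cite[Lemma 9.45]{CE}. We order the third group by $u(a)$ and put its points on distinct levels.

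The stable manifolds of the first two groups do not reach $\p N_\eps$. The sublevel set containing exactly these two groups is therefore the disjoint union of a collar of $\p N_\eps$ and a Weinstein domain $W'$.

Put $K=W\setminus\Int W'$. This is a Weinstein cobordism with negative boundary $\p W'$. It is obtained from the disjoint union of $N_\eps$ and a collar of $\p W'$ by attaching the handles $(a,s)$ one at a time. Let $K'$ be the same cobordism with $N_\eps$ replaced. We have deformed $\fN\cup\fC$ to $W'\cup K$, and $\fN'\cup\fC$ to $W'\cup K'$.

\emph{Step 4. The new critical handles are loose.}
Let $a$ have index $n-1$. Let $W_a\subset W$ be the union of $N_\eps$ and the sublevel set just below $(a,s)$, and let $S_a\subset\p W_a$ be the attaching sphere of $(a,s)$. The contact manifold $\p W_a$ and its Legendrian $S_a$ are the same for $K$ and for $K'$. To prove that $S_a$ is loose we may thus use the model structure on $N_\eps$.

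In that structure $(a,0)$ is a critical point of index $n-1$. Consider a trajectory from $(a,0)$ to another critical point. It cannot pass through $\Lambda$. Its projection to $F$ is constant, because $a$ lies on the highest critical level of $u$. Its projection to $\C$ must then be the unique trajectory from $0$ to $s$. So there is exactly one such trajectory, and it ends at $(a,s)$. Along it the unstable manifold $W^u(a)\times W^u(0)$ and the stable manifold $W^s(a)\times W^s(s)$ meet transversely.

Consequently the handle $(a,0)$ can be attached last in $W_a$, and $S_a$ meets its belt sphere transversely in one point. By Proposition \ref{prop:loose} the sphere $S_a$ is loose.

\emph{Step 5. Conclusion.}
In case (i), Step 4 shows that $K$ and $K'$ are both flexible. They agree outside $N_\eps$, and their symplectic forms are homotopic through non-degenerate forms fixed outside $N_\eps$. Theorem \ref{thm:flex} connects them by a Weinstein homotopy fixed up to scaling near $\p W'$. It extends over $W'$ by scaling, which proves (i).

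For (ii) it suffices to deform $K$ to a trivial cobordism. Its critical points form pairs $(a,0),(a,s)$. A trajectory from the pair of $b$ to the pair of $a\ne b$ can exist only if $u(b)<u(a)$. So we can order the critical points in such a way that the two points of each pair are consecutive. As in Step 4, these two points are joined by a single transverse trajectory, and they cancel by \cite[Proposition 12.22]{CE}. Hence $W'$ is deformation equivalent to $\fN\cup\fC$.
\end{proof}

\section{Co-cores}

By a \emph{disc system} in a Liouville domain we mean a Lagrangian embedding
\[
C:\coprod (D,\p D)\to (W,\p W)
\]
of finitely many discs which is tangent to the Liouville field near the boundary. Two pairs $(\lambda_0,C_0)$ and $(\lambda_1,C_1)$ are \emph{Liouville homotopic} if they are joined by a smooth family $(\lambda_t,C_t)$ of Liouville forms and disc systems.

\begin{theorem}\label{thm:main}
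Let $\fW_0,\fW_1$ be Weinstein handlebody structures on $W^{2n}$, $n>2$, with Liouville forms $\lambda_0,\lambda_1$ and systems of co-cores $C_0,C_1$. If $(\lambda_0,C_0)$ and $(\lambda_1,C_1)$ are Liouville homotopic, then $\fW_0$ and $\fW_1$ are Weinstein homotopic.
\end{theorem}

To deduce this from Theorem \ref{thm:replace} we remove the discs in a family.

\begin{lemma}\label{lm:carve}
Let $(\fN_0)_{\Lambda_0}$ and $(\fN_1)_{\Lambda_1}$ be two structures on $W$, where $\fN_0,\fN_1$ are arbitrary Weinstein domains. Suppose that they are Liouville homotopic together with the co-cores of the attached handles. Then $(\fN_0,\Lambda_0)$ and $(\fN_1,\Lambda_1)$ are joined by a smooth family of Liouville domains with parameterized Legendrian links.
\end{lemma}

\begin{proof}
Let $(\lambda_t,C_t)$ be the given family. The construction is local near each disc, so we describe it for one disc. We work in the completion of $W$. The parametric Lagrangian neighborhood theorem extends $C_t$ to symplectic embeddings $\Phi_t$ of a neighborhood of $D\subset\R^{2n}$, where $\Phi_0$ and $\Phi_1$ are the coordinates of the standard handles. Write
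\[
\Phi_t^*\lambda_t-\lambda_H=dh_t .
\]
Both forms vanish on $D$ near $\p D$, and we normalize $h_t$ to be zero there. Then $h_0=h_1=0$, and $h_t=O(|q|)$ near $\p D$, uniformly in $t$.

For small $\eta>0$ choose a cut-off function $\chi=\chi(|q|)$ with values in $[0,1]$ which equals $1$ near $q=0$, is supported in $\{|q|<\eta\}$, and satisfies $|q|\,|d\chi|<\eta$. A function which varies slowly in $\log|q|$ has these properties. On $W$ put
\[
\lambda_t'=\lambda_t-d(\chi h_t).
\]
Near $\p D$ the Liouville field of this form is $(1-\chi)Z_t+\chi Z_H+O(\eta)$. Along $\p D$ both $Z_t$ and $Z_H$ are tangent to the disc and point out of $W$. Hence for small $\eta$ all the fields of $\lambda'_t$ point outward along $\p W$.

Choose a small $\delta$ with $\chi=1$ on $\{|q|\le2\delta\}$, and remove $\{|q|<\delta\}$ from $W$. On the new face $\{|q|=\delta\}$ the Liouville field is $Z_H$, which decreases $|q|$ and so points out of the remaining domain. After rounding the corner we get Liouville domains $N_t$ with Legendrian spheres $\{p=0,\ |q|=\delta\}$ in their boundaries.

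For $t=0,1$ the form has not been changed. There $N_t$ is the union of $\fN_t$ and a trivial collar, whose flow carries $\Lambda_t$ to these spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\fW_i=(\fN_i)_{\Lambda_i}$ with $\fN_i$ subcritical. Apply Lemma \ref{lm:carve} and then (B). We obtain two subcritical structures on one domain $N$, with a common link $\Lambda$, which are joined by a Liouville homotopy fixed near $\p N$. By Theorem \ref{thm:replace}(i) the two handlebodies are Weinstein homotopic.

The domains $N_t$ and the removed handles vary by a smooth isotopy in $W$. Therefore the two identifications of $W$ with the union of $N$ and the handles are isotopic, and the homotopy joins $\fW_0$ to $\fW_1$ on $W$ itself.
\end{proof}

\begin{remark}
For $n=3$ and $n\ge6$ every diffeomorphism of the $n$-disc is isotopic to an orthogonal map, by theorems of Smale and Cerf, see \cite{Ce1,Ce2}. Since the standard handle is $O(n)$-invariant, the parameterizations of the co-cores can be ignored in these dimensions.
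\end{remark}

By \cite[Proposition 2.3]{EGL}, a Lagrangian disc is regular exactly when it is a co-core for some structure in the given Weinstein homotopy class. The next statement shows what survives of Theorem \ref{thm:main} if the co-cores of one structure are only known to be regular for the other.

\begin{cor}\label{cor:sub}
Let $\fW_0,\fW_1$ be Weinstein handlebody structures on $W$. Let $C_0$ consist of all co-cores of $\fW_0$, and let $C_1$ consist of some of the co-cores of $\fW_1$. If $(\lambda_0,C_0)$ and $(\lambda_1,C_1)$ are Liouville homotopic, then up to deformation $\fW_0$ is a Weinstein subdomain of $\fW_1$.
\end{cor}

\begin{proof}
By Lemma \ref{lm:carve} and (B), $\fW_1$ is obtained from $\fW_0$ by replacing its subcritical part with another Weinstein filling of the same contact manifold. Now apply Theorem \ref{thm:replace}(ii).
\end{proof}

Positive answers to both of the following questions would complete the solution of the uniqueness problem, by Lemma \ref{lm:carve} and Theorem \ref{thm:replace}(i).

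\begin{problem}
\begin{enumerate}
\item[(i)] Is the system of co-cores of a Weinstein handlebody regular for every Weinstein structure in its Liouville class?
\item[(ii)] Is a Weinstein structure which is Liouville homotopic to a subcritical one always Weinstein homotopic to a flexible one?
\end{enumerate}
\end{problem}

\section{Lefschetz fibrations and flexible co-cores}\label{sec:appl}

An \emph{abstract Weinstein Lefschetz fibration} $(F;L_1,\dots,L_k)$ consists of a Weinstein domain $F$ of dimension $2n-2$ and an ordered collection of parameterized Lagrangian spheres in it. Its total space is obtained from $F\times D^2$ by attaching handles along Legendrian lifts of the $L_j$, placed in this order around $\p D^2$. Giroux and Pardon \cite{GP} proved that every Weinstein domain is deformation equivalent to such a total space. By (A), the total space is invariant under Weinstein homotopies of the fiber. In fact Liouville homotopies suffice.

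\begin{cor}\label{cor:lef}
Let $\lambda_t$ be a Liouville homotopy on $F$ between two Weinstein structures, and let $L_{1,t},\dots,L_{k,t}$ be smooth families of parameterized Lagrangian spheres for $d\lambda_t$. Then the total spaces for $t=0$ and $t=1$ are Weinstein homotopic.

In particular, if $f$ is any exact symplectomorphism of $F$ supported in the interior, then $(F;L_1,\dots,L_k)$ and $(F;f(L_1),\dots,f(L_k))$ have deformation equivalent total spaces.
\end{cor}

\begin{proof}
Take $D^2$ of sufficiently large area. Then for all $t$ the Legendrian lifts of the $L_{j,t}$ lie over disjoint arcs of $\p D^2$. We get a family of Liouville domains with Legendrian links whose two ends are subcritical Weinstein domains. Now apply (B) and Theorem \ref{thm:replace}(i). For the last statement use $\lambda_t=(1-t)\lambda+tf^*\lambda$.
\end{proof}

No regularity of the spheres $L_j$ is assumed here.

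Recall from \cite{EGL} that a regular Lagrangian $C\subset W$ is \emph{flexible} if, after a Weinstein homotopy, $W$ is obtained from $T^*C$ by attaching a flexible cobordism in the complement of $\p C$. A handle attached to a flexible domain along a loose sphere has a flexible co-core \cite[Proposition 3.3(i)]{EGL}. The next theorem answers, for domains, the first question of \cite[Problem 3.4(i)]{EGL}.

\begin{theorem}
Let $\fN$ be any Weinstein domain and $\Lambda\subset\p N$ a Legendrian sphere. If the co-core $C\subset\fN_\Lambda$ is flexible, then $\Lambda$ is loose.
\end{theorem}

\begin{proof}
By \cite[Theorem 13.1]{CE} there is a flexible structure $\fN'$ on $N$ whose symplectic form is homotopic to that of $\fN$ through non-degenerate forms. This homotopy carries $\Lambda$ to a formal Legendrian sphere in the boundary of $\fN'$. By \cite{Mu} its formal class contains a loose sphere $\Lambda'$. The co-core $C'\subset\fN'_{\Lambda'}$ is flexible.

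The formal isotopy gives a diffeomorphism $\fN_\Lambda\to\fN'_{\Lambda'}$ which identifies $C$ with $C'$. Under it the symplectic forms are homotopic through non-degenerate forms vanishing on $C$. We are thus in the setting of the uniqueness theorem for flexible Lagrangians \cite[Theorem 4.2(ii)]{EGL}. Its proof identifies neighborhoods of the two Lagrangians and applies Theorem \ref{thm:flex} to the complementary cobordisms. It therefore provides a Liouville homotopy of pairs between $(\fN_\Lambda,C)$ and $(\fN'_{\Lambda'},C')$.

By Lemma \ref{lm:carve} and Gray's theorem, there is a contactomorphism between the boundaries of $\fN$ and $\fN'$ which takes $\Lambda$ to $\Lambda'$. Hence $\Lambda$ is loose.
\end{proof}

\section{Regular Lagrangians in branched covers}\label{sec:covers}

Breen, Roy and Wang \cite{BRW} characterized regular Lagrangians in terms of Lefschetz fibrations. We show here that for closed Lagrangians every obstruction to regularity disappears in a suitable double branched cover.

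Every Weinstein domain is homotopic to a Stein domain \cite{CE}, so we use complex language. Let $\phi$ be an exhausting strictly plurisubharmonic function on a complex manifold $(V,J)$ and $c$ a regular value. The domain $W=\{\phi\le c\}$ has the Liouville form $-d^{\C}\phi=-d\phi\circ J$.

\begin{theorem}\label{thm:cover}
Let $L\subset\Int W$ be a closed exact Lagrangian. There is a holomorphic double cover $\pi$ of a neighborhood of $W$, branched along a smooth hypersurface disjoint from $L$ and transverse to $\p W$, with the following property. A small deformation $\wt W$ of $\pi^{-1}(W)$ is a Stein domain whose Liouville form is the pull-back of $-d^{\C}\phi$ near $\pi^{-1}(L)$, and $\pi^{-1}(L)$ consists of two copies of $L$, each regular in $\wt W$.
\end{theorem}

The first half of the proof is the argument of Duval and Sibony \cite{DS} for the rational convexity of Lagrangians. The second half replaces a rational function by a root of a quadratic equation.

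\begin{proof}
\emph{Step 1. A local function.}
Write $-d^{\C}\phi|_L=db$ and put $g_0=\phi|_L+ib$. Since $L$ is totally real, there is a function $g$, holomorphic near $L$, whose restriction is arbitrarily $C^3$-close to $g_0$ \cite{RS}. Extend $g|_L-g_0$ to a $C^2$-small function $\gamma$, supported in a fixed neighborhood of $L$, with $\bar\p\gamma=0$ along $L$. Then $\phi'=\phi+\re\gamma$ is strictly plurisubharmonic.

The function $\rho=\phi'-\re g$ is defined near $L$ and satisfies $\rho|_L=0$ and $d^{\C}\rho|_{TL}=0$. Hence $d\rho=0$ along $L$. Its Hessian vanishes on $TL$, and so it is positive definite on $JTL$ by strict plurisubharmonicity. Thus $\rho$ has a Morse--Bott minimum along $L$. We restrict it to a small tubular neighborhood and choose $\eta>0$ such that $\{\rho\le4\eta\}$ is compact.

\emph{Step 2. Rational approximation.}
Let $\chi$ be a cut-off function equal to $1$ on $\{\rho\le3\eta\}$ and supported in $\{\rho<4\eta\}$. Then
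\[
|\bar\p(\chi e^{kg})|\,e^{-k\phi'}=O(e^{-3k\eta}).
\]
For large $k$ solve $\bar\p v=\bar\p(\chi e^{kg})$ on $\{\phi<c+3\}$ with H\"ormander's $L^2$-estimate for the weight $2k\phi'$ \cite{Ho}. Interior estimates on balls of radius $1/k$ give
\[
|v|\,e^{-k\phi'}=O(k^ne^{-3k\eta})\qquad\text{on } \Omega=\{\phi<c+2\}.
\]
The function $f=\chi e^{kg}-v$ is holomorphic. For large $k$ we have $|f|e^{-k\phi'}\ge\frac12e^{-k\eta}$ on $\{\rho\le\eta\}$, and $|f|e^{-k\phi'}\le2e^{-2k\eta}$ on $\Omega\setminus\{\rho<2\eta\}$. Therefore
\[
T=\Big\{\phi'-\tfrac1k\log|f|\le\tfrac32\eta\Big\}
\]
is a compact neighborhood of $L$ contained in $\{\rho<2\eta\}$. As a sublevel set of a plurisubharmonic function, it is holomorphically convex in the Stein manifold $\Omega\setminus\{f=0\}$.

By the Oka--Weil theorem, $g$ is a uniform limit on $T$ of functions holomorphic on $\Omega\setminus\{f=0\}$. View this manifold as the hypersurface $\{\zeta f=1\}\subset\Omega\times\C$. Extend the approximating functions to $\Omega\times\C$ and truncate their power series in $\zeta$. This shows that $g$ is a uniform limit on $T$ of quotients $P/Q$, where $P$ and $Q$ are holomorphic on $\Omega$ and $Q$ has no zeros on $T$.

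\emph{Step 3. The cover.}
Fix such a quotient close to $g$. For small $\tau>0$ consider
\[
\wt\Omega=\{\tau y^2+Qy-P=0\}\subset\Omega\times\C_y,
\]
with the projection $\pi$ to $\Omega$. In the coordinate $w=2\tau y+Q$ this is the double cover $w^2=Q^2+4\tau P$. After adding a generic small constant to $P$, Sard's theorem makes $\wt\Omega$ smooth, and makes the branch locus smooth and transverse to $\p W$.

Over $T$ the two roots are distinct, and one of them tends uniformly to $P/Q$ as $\tau\to0$. It defines lifts $\wt L\subset\wt T$ of $L\subset T$. On $\wt T$ the \emph{globally defined} holomorphic function $y$ is as close to $g$ as we wish.

Let $\kappa$ be a cut-off function which is invariant under the deck involution, equals $1$ near $\{w=0\}$, and vanishes near $\pi^{-1}(T)$. For small $\delta>0$ the function
\[
\wt\phi=\pi^*\phi+\delta\kappa|w|^2
\]
is strictly plurisubharmonic over $\{\phi\le c+1\}$. Put $\wt W=\{\wt\phi\le c\}$.

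\emph{Step 4. Regularity.}
Let $\sigma$ be a cut-off function supported in $\Int\wt T$ and equal to $1$ near $\wt L$. It can be chosen on $T$ before $P$, $Q$ and $\tau$. By the Cauchy estimates, $\sigma(y-g)$ can then be assumed $C^2$-small. Hence, for small $\delta$, the function
\[
\psi=\pi^*\phi'+\delta\kappa|w|^2-\re y+\re\big(\sigma(y-g)\big)
\]
is strictly plurisubharmonic on $\wt W$. It equals $\rho$ near $\wt L$.

Choose $c'<c$ with $\wt L\subset\{\wt\phi<c'\}$. For large $A$, the smoothed maximum $\Psi$ of $\psi$ and $A(\wt\phi-c')$ is a defining strictly plurisubharmonic function on $\wt W$ which equals $\rho$ near $\wt L$. The functions $\Psi_t=(1-t)\wt\phi+t\Psi$ are defining and strictly plurisubharmonic, and
\[
-d^{\C}\Psi_t|_{\wt L}=(1-t)\,db .
\]
So $\wt L$ remains exact Lagrangian, and for $t=1$ the Liouville field is tangent to it.

It remains to make the family generic. Extend a small Morse function on $\wt L$ to a complex-valued function with vanishing $\bar\p$ along $\wt L$, and add its real part to $\Psi_1$. Together with a generic perturbation away from $\wt L$, this makes $\Psi_1$ Morse and preserves the tangency. Perturb the path, with fixed ends, to a path of generalized Morse functions. By Moser's argument a small isotopy keeps $\wt L$ Lagrangian throughout. Thus $\wt L$ is regular, and the other lift is regular by symmetry.
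\end{proof}

\begin{problem}
Do two Liouville homotopic Stein domains always have Weinstein homotopic branched covers?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BRW} J.~Breen, A.~Roy and L.~Wang, \emph{Regular Lagrangians in Lefschetz fibrations}, arXiv:2510.12170.
\bibitem{CM} R.~Casals and E.~Murphy, \emph{Legendrian fronts for affine varieties}, Duke Math. J. \textbf{168} (2019), 225--323.
\bibitem{Ce1} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. \textbf{53}, Springer, 1968.
\bibitem{Ce2} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.
\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and Back}, Colloquium Publications \textbf{59}, Amer. Math. Soc., 2012.
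\bibitem{DS} J.~Duval and N.~Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.
\bibitem{El} Y.~Eliashberg, \emph{Weinstein manifolds revisited}, arXiv:1707.03442.
\bibitem{EGL} Y.~Eliashberg, S.~Ganatra and O.~Lazarev, \emph{Flexible Lagrangians}, arXiv:1510.01287.
\bibitem{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM Beijing 2002, Vol.~II, 405--414.
\bibitem{GP} E.~Giroux and J.~Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. \textbf{21} (2017), 963--997.
\bibitem{Ho} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, third edition, North-Holland, 1990.
\bibitem{La} O.~Lazarev, \emph{Simplifying Weinstein Morse functions}, Geom. Topol. \textbf{24} (2020), 2603--2646.
\bibitem{Mu} E.~Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.
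\bibitem{RS} R.~M.~Range and Y.-T.~Siu, \emph{$C^k$ approximation by holomorphic functions and $\bar\p$-closed forms on $C^k$ submanifolds of a complex manifold}, Math. Ann. \textbf{210} (1974), 105--122.
\end{thebibliography}
\end{document}
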